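\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\hG}{\hat{G}}
\newcommand{\Symp}{\mathrm{Symp}}
\newcommand{\Ham}{\mathrm{Ham}}
\newcommand{\Homeo}{\mathrm{Homeo}}
\newcommand{\flux}{\mathrm{Flux}}
\DeclareMathOperator{\scl}{scl}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Sections of the flux homomorphism]{Sections of the flux homomorphism and non-extendable quasimorphisms on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

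\begin{abstract}
Let $\Sigma$ be a closed symplectic surface of genus $g\geq2$.
We determine all subgroups $A$ of $H^1(\Sigma;\RR)$ over which the flux homomorphism has a section: one exists if and only if, for some symplectic basis of $H^1(\Sigma;\ZZ)$, the projection of $A$ to each of the $g$ coordinate planes lies in a line.
The same criterion holds for area-preserving homeomorphisms.
In particular, almost no isotropic subspace of dimension at least two admits a section.
We also prove that Py's Calabi quasimorphism spans the space of non-extendable quasimorphisms for the whole identity component of the symplectomorphism group.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
Throughout this paper, $\Sigma$ is a closed connected oriented surface of genus $g\geq2$ and $\omega$ is a symplectic form on $\Sigma$. We study the exact sequence
\[1\to\Ham(\Sigma,\omega)\to\Symp_0(\Sigma,\omega)\xrightarrow{\flux_\omega}H^1(\Sigma;\RR)\to0.\]
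We determine the subgroups over which it splits, and the invariant quasimorphisms on its kernel which fail to extend.

\subsection{Sections of the flux homomorphism}
A \emph{section} over a subgroup $A$ of $H^1(\Sigma;\RR)$ is a homomorphism $s\colon A\to\Symp_0(\Sigma,\omega)$ with $\flux_\omega\circ s=\mathrm{id}_A$.
Kawasaki and Kimura \cite{KK} proved that there is no section over the whole of $H^1(\Sigma;\RR)$.
Together with Matsushita and Mimura, they then showed that the fluxes of two commuting symplectomorphisms have vanishing cup product \cite{KKMM}.
Thus $A$ has to be isotropic for the intersection form, which we write as $u\cdot v$.
To our knowledge, this is the strongest obstruction known so far.

The exact condition turns out to be arithmetic.

\begin{definition}
A subset $A$ of $H^1(\Sigma;\RR)$ is \emph{diagonalizable} if there is a symplectic basis $a_1,b_1,\dots,a_g,b_g$ of $H^1(\Sigma;\ZZ)$ such that, for every $i$, the projection of $A$ to the coordinate plane $\RR a_i\oplus\RR b_i$ lies in a line through the origin.
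\end{definition}

\begin{thm}\label{main}
For a subgroup $A$ of $H^1(\Sigma;\RR)$, the following are equivalent.
\begin{enumerate}
\item The flux homomorphism has a section over $A$.
\item $A\subset\flux_\omega(\Gamma)$ for some abelian subgroup $\Gamma$ of $\Symp_0(\Sigma,\omega)$.
\item $A$ is diagonalizable.
\item There are commuting smooth vector fields $X_1,\dots,X_g$ preserving $\omega$ such that $A$ lies in the linear span of the classes $[\iota_{X_i}\omega]$.
\end{enumerate}
\end{thm}

A diagonalizable set is isotropic, so Theorem \ref{main} contains the two results above. The converse almost always fails.

\begin{cor}\label{null}
Let $2\leq n\leq g$. In the Grassmannian of $n$-dimensional isotropic subspaces of $H^1(\Sigma;\RR)$, those which admit a section form a set of measure zero, of Hausdorff codimension at least $(n-1)(2g-n)/2$.
\end{cor}

\begin{example}\label{explicit}
For a symplectic basis of $H^1(\Sigma;\ZZ)$, set
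\[u=a_1+\sqrt2\,b_1+\sqrt3\,b_2,\qquad v=a_2+\sqrt3\,b_1+\sqrt5\,b_2.\]
Then $u\cdot v=0$, but no element of $\Symp_0(\Sigma,\omega)$ with flux $u$ commutes with one with flux $v$ (see Section \ref{symplectic section}).
\end{example}

\subsection{Abelian groups of homeomorphisms}
The hard implication of Theorem \ref{main} needs neither smoothness nor an area form.
Let $\Homeo_0(\Sigma)$ be the group of homeomorphisms isotopic to the identity.
An element $f$ preserving a Borel probability measure $m$ has a rotation vector $\rho_m(f)\in H_1(\Sigma;\RR)$ (see Section \ref{tracking section}).
We identify $H_1$ with $H^1$ by Poincar\'e duality.

\begin{thm}\label{C0}
Let $\Gamma$ be an abelian subgroup of $\Homeo_0(\Sigma)$ preserving a Borel probability measure $m$. Then $\rho_m(\Gamma)$ is diagonalizable.
\end{thm}

For the normalized area, $\rho_m$ is, up to a non-zero constant, Fathi's mass flow homomorphism \cite{Fa}, which extends the flux. Hence we obtain the following corollary. The corresponding non-existence and isotropy statements are in \cite{KK} and \cite{KKMM}.

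\begin{cor}\label{mass}
The mass flow homomorphism has a section over a subgroup $A$ if and only if $A$ is diagonalizable.
\end{cor}

The proof of Theorem \ref{C0} uses no quasimorphisms.
It builds on work of Garc\'ia-Sassi, Guih\'eneuf and Lessa \cite{GGL}, who showed that typical orbits of a single homeomorphism follow geodesics, and who sorted these geodesics into disjoint subsurfaces.
For a $\ZZ^d$-action, the speed along such a geodesic is a linear functional on $\ZZ^d$.
Our main point is that two of these functionals are proportional if the geodesics cross, or if they are non-closed and have a common lamination as their closure.
The second case uses Le Calvez's transverse foliations \cite{LC}.
It is closely related to theorems on a single homeomorphism which forbid motion in both directions along an irrational slope (Le Calvez--Tal \cite{LT}) or along a minimal lamination (Guih\'eneuf--Tal \cite{GT}).
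Those theorems rest on forcing theory. Here a degree argument based on commutativity takes its place.

\subsection{The space of non-extendable quasimorphisms}
For a group $G$, let $Q(G)$ be the space of homogeneous quasimorphisms, and let $D(\phi)$ be the defect of $\phi\in Q(G)$.
If $G$ is normal in $\hG$, let $Q(G)^{\hG}$ be the subspace of those invariant under conjugation by $\hG$, and let $i^\ast\colon Q(\hG)\to Q(G)^{\hG}$ be the restriction.

Py's Calabi quasimorphism $\mu_P$ on $\Ham(\Sigma,\omega)$ \cite{Py} is invariant under $\Symp_0(\Sigma,\omega)$ but does not extend to it \cite{KK}.
It is also proved in \cite{KK} that $\mu_P$ spans $Q(G)^{\hG}/i^\ast Q(\hG)$ when $G=\Ham(\Sigma,\omega)$ and $\hG$ is the preimage of one particular lattice of rank two.
For the whole group $\Symp_0(\Sigma,\omega)$, Kawasaki, Kimura, Maruyama, Matsushita and Mimura \cite{KKMMM} bounded by $g(2g-1)$ the dimension of the subspace spanned by Calabi quasimorphisms.
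We compute the entire space.

\begin{thm}\label{Py}
Set $\hG=\Symp_0(\Sigma,\omega)$ and $G=\Ham(\Sigma,\omega)$. Then
\[Q(G)^{\hG}=\RR\mu_P\oplus i^\ast Q(\hG).\]
\end{thm}

The first step of the proof works in every dimension. The bound below was obtained in \cite{KKMMM} for the quasimorphisms which are continuous along smooth isotopies. We remove this assumption.

\begin{thm}\label{findim}
Let $M$ be a closed connected symplectic manifold with first Betti number $b$. Let $(\hG,G)$ be $(\Symp_0(M),\Ham(M))$ or the pair of their universal covers. Then
\[\dim_\RR\bigl(Q(G)^{\hG}/i^\ast Q(\hG)\bigr)\leq b(b-1)/2.\]
\end{thm}

Let $\scl_{\hG,G}$ be the stable word length with respect to the commutators $[f,x]$ with $f\in\hG$ and $x\in G$. For the pair in Theorem \ref{Py}, it is not equivalent to the stable commutator length $\scl_{\hG}$ \cite{KK}. In fact $\mu_P$ accounts for the whole difference.

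\begin{cor}\label{scl}
For the pair in Theorem \ref{Py}, there is $C\geq1$ such that, for all $x\in G$,
\[C^{-1}\scl_{\hG,G}(x)\leq\scl_{\hG}(x)+|\mu_P(x)|\leq C\scl_{\hG,G}(x).\]
\end{cor}

\subsection{Organization of the paper}
Section \ref{tracking section} attaches geodesics and speeds to a $\ZZ^d$-action, and Section \ref{speed section} compares the speeds.
Theorem \ref{C0} is proved in Section \ref{homeo section}.
In Section \ref{symplectic section}, we deduce Theorem \ref{main} and its corollaries.
Section \ref{qm section} contains the proofs of Theorems \ref{Py} and \ref{findim} and of Corollary \ref{scl}.

\section{Tracking geodesics of $\ZZ^d$-actions}\label{tracking section}

Fix a hyperbolic metric and write $\Sigma=\DD/\Pi$, where $\DD$ is the Poincar\'e disc.
Every $f\in\Homeo_0(\Sigma)$ has a unique lift commuting with $\Pi$, which we also call $f$.
It is obtained by lifting any isotopy from the identity, and it moves points by a bounded distance.
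For a closed $1$-form $\eta$ on $\Sigma$, let $P_\eta$ be a primitive of its lift to $\DD$. This is a Lipschitz function.
If $f$ preserves a Borel probability measure $m$, its \emph{rotation vector} is defined by
\[\langle\eta,\rho_m(f)\rangle=\int_\Sigma\bigl(P_\eta(fz)-P_\eta(z)\bigr)\,dm,\]
where the integrand descends to $\Sigma$.
The map $\rho_m$ is a homomorphism on the group of such $f$.

Geodesics are complete and have unit speed. The endpoints of an oriented geodesic $\gamma$ of $\DD$ are written $\gamma^-$ and $\gamma^+$. Two geodesics \emph{cross} if they meet transversally. ``Almost every $z\in\DD$'' refers to the lifted measure.

\begin{thm}[{\cite[Theorem B]{GGL}}]\label{GGL}
Let $h\in\Homeo_0(\Sigma)$ and let $\nu$ be an ergodic $h$-invariant probability measure whose speed $\vartheta=\lim_{n\to\infty}\dist(z,h^nz)/n$ is positive. Then, for almost every $z$, there is a geodesic $\gamma$ with $\dist(h^nz,\gamma(n\vartheta))=o(|n|)$ as $n\to\pm\infty$.
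\end{thm}

Until the end of Section \ref{speed section}, and again in Section \ref{homeo section}, we consider a homomorphism $\ZZ^d\to\Homeo_0(\Sigma)$.
We write $wz$ for the action of $w\in\ZZ^d$ on $z\in\DD$, and $w^nz$ for $(nw)z$.
Let $\mathcal{E}$ be the set of ergodic $\ZZ^d$-invariant probability measures $\mu$ for which $\rho_\mu\colon\ZZ^d\to H_1(\Sigma;\RR)$ is non-zero.

\begin{prop}\label{tracking}
Let $\mu\in\mathcal{E}$. There are a non-zero linear functional $\ell_\mu$ on $\RR^d$, a class $r_\mu\in H_1(\Sigma;\RR)$, a closed set $M_\mu\subset T^1\Sigma$, and a measurable $\Pi$-equivariant and $\ZZ^d$-invariant assignment of an oriented geodesic $\gamma_z$ to almost every $z\in\DD$, with the following properties for almost every $z$.
\begin{enumerate}
\item $\dist(wz,\gamma_z(\ell_\mu(w)))=o(|w|)$ as $|w|\to\infty$ in $\ZZ^d$.
\item The projection of $\gamma_z$ to $T^1\Sigma$ has closure $M_\mu$.
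\item If $h\in\ZZ^d$ and $\ell_\mu(h)$ has sign $\epsilon\in\{+,-\}$, there are $n_j\to+\infty$ and $\pi_j\in\Pi$ such that
\[\pi_j^{-1}h^{n_j}z\to z,\quad\pi_j^{-1}\gamma_z\to\gamma_z,\quad\pi_jz\to\gamma_z^{\epsilon},\quad\pi_j^{-1}z\to\gamma_z^{-\epsilon}.\]
\item $\rho_\mu(w)=\ell_\mu(w)r_\mu$ for all $w$, and $\langle\eta,r_\mu\rangle=\lim_{t\to+\infty}P_\eta(\gamma_z(t))/t$.
\end{enumerate}
\end{prop}

\begin{proof}
For fixed $w$, Birkhoff's theorem shows that $P_\eta(w^nz)/n$ converges almost everywhere. The limit is $\ZZ^d$-invariant, since the lifts commute and have bounded displacement. Hence
\begin{equation}\label{birkhoff}
P_\eta(w^nz)/n\to\langle\eta,\rho_\mu(w)\rangle\quad\text{almost everywhere}.
\end{equation}
Choose $h_0$ with $\rho_\mu(h_0)\neq0$. By \eqref{birkhoff}, almost every $h_0$-ergodic component of $\mu$ has positive speed. By Theorem \ref{GGL}, $h_0^nz$ converges to two distinct points of $\partial\DD$ as $n\to\pm\infty$. Let $\gamma_z$ be the geodesic from the past limit to the future limit. Bounded displacement gives $\gamma_{wz}=\gamma_z$.

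Let $c(w,z)$ be the signed distance along $\gamma_z$ from the orthogonal projection of $z$ to that of $wz$. This is an additive cocycle over $\Sigma$ with $c(w,z)=O(|w|)$ uniformly in $z$. So $\ell_\mu(w)=\int c(w,\cdot)\,d\mu$ is additive, and we extend it linearly. As in \eqref{birkhoff}, $c(nw,z)/n\to\ell_\mu(w)$.
The function $\delta(z)=\dist(z,\gamma_z)$ descends to $\Sigma$, and $\delta(wz)-\delta(z)$ is bounded for fixed $w$. Thus $\delta(w^nz)/n$ converges by Birkhoff's theorem, and the limit is $0$ by Poincar\'e recurrence.
Therefore $F(w)=\dist(wz,\gamma_z(\ell_\mu(w)))$ satisfies $F(nw)=o(n)$ for every $w$.
Since $F$ is Lipschitz on $\ZZ^d$ and finitely many rational directions approximate all directions to any given accuracy, (1) follows. Also $\ell_\mu(h_0)\neq0$, because $h_0$ has positive speed.

For an open set $O\subset T^1\Sigma$, the set of $z$ such that the projection of $\gamma_z$ meets $O$ is invariant, hence null or conull. Letting $O$ run over a countable base gives (2).

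For (3), apply Poincar\'e recurrence to $h$ and to the measurable map $z\mapsto(z,\gamma_z)$ modulo $\Pi$. This gives the first two limits, and the third follows from (1). The point $\pi_jz$ is at bounded distance from some $\gamma_z(t_j)$ with $t_j\to\epsilon\infty$. So $\pi_j^{-1}\gamma_z(t_j)$ stays bounded, and $\pi_j^{-1}\gamma_z(0)$ lies at signed distance $-t_j$ from it along $\pi_j^{-1}\gamma_z$. It therefore tends to $\gamma_z^{-\epsilon}$, and so does $\pi_j^{-1}z$.

Finally, if $\ell_\mu(w)>0$, then (1) and \eqref{birkhoff} show that the limit in (4) exists and equals $\langle\eta,\rho_\mu(w)\rangle/\ell_\mu(w)$. Such $w$ generate $\ZZ^d$, which proves (4).
\end{proof}

For each $\mu\in\mathcal{E}$, fix a $\Pi$-invariant conull set on which these properties hold. We call its points \emph{$\mu$-typical} and their geodesics $\gamma_z$ the \emph{tracking geodesics} of $\mu$.
We are free to reverse all of them and replace $(\ell_\mu,r_\mu,M_\mu)$ by its opposite.
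A geodesic of $\DD$ is called \emph{closed} or \emph{simple} if its projection to $\Sigma$ is. By (2), either all tracking geodesics of $\mu$ are closed or none is.

\begin{lem}\label{endpoints}
Suppose that the tracking geodesics of $\mu$ are not closed.
\begin{enumerate}
\item Their endpoints are not fixed by any non-trivial element of $\Pi$.
\item For every $\xi\in\partial\DD$, the set of typical $z$ with $\xi\in\{\gamma_z^-,\gamma_z^+\}$ is null.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $\gamma_z$ is asymptotic at $\gamma_z^\epsilon$ to a closed geodesic $\alpha$. With $\pi_j$ as in Proposition \ref{tracking} (3), the geodesics $\pi_j^{-1}\alpha$ converge to $\gamma_z$ as well. The translates of $\alpha$ form a closed set, so $\gamma_z$ is closed. This proves (1).

Suppose that $\gamma_z^\epsilon=\xi$ on a bounded set $B$ of positive measure, and take $h$ with $\ell_\mu(h)\neq0$. By recurrence, there is $z\in B$ with $h^nz\in\pi_nB$ for arbitrarily large $n$ and some $\pi_n\in\Pi$. Then $\pi_n\xi=\xi$, and $\pi_n\neq1$ for large $n$. This contradicts (1).
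\end{proof}

\section{Comparison of speeds}\label{speed section}

In this section, $\mu_1,\mu_2\in\mathcal{E}$ are measures whose functionals $\ell_1,\ell_2$ are \emph{linearly independent}. Choose $h,k\in\ZZ^d$ such that
\[\ell_1(h)>0>\ell_2(h)\]
and such that the functionals $\ell_i(t,s)=t\ell_i(h)+s\ell_i(k)$, $i=1,2$, are linear coordinates on $\RR^2$.
We use the following theorem, lifted to $\DD$. See also \cite{LT} for this formulation.

\begin{thm}[\cite{LC,BCL}]\label{foliation}
There are an isotopy $(h_t)$ from the identity to $h$, with closed set $X\subset\DD$ of common fixed points, and a $\Pi$-invariant oriented topological foliation of $\DD\setminus X$, such that for every $z\notin X$ the path $(h_tz)_{t\in[0,1]}$ is homotopic in $\DD\setminus X$, relative to its endpoints, to a positively transverse path.
\end{thm}

We orient the leaves so that they cross positively transverse paths from right to left.

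Let $(k_s)$ be any isotopy from the identity to $k$.
The group $\Homeo_0(\Sigma)$ is simply connected \cite{Ha} and $hk=kh$. So there is a continuous map $\Phi\colon[0,1]^2\to\Homeo_0(\Sigma)$ with
\[\Phi(t,0)=h_t,\quad\Phi(t,1)=h_tk,\quad\Phi(0,s)=k_s,\quad\Phi(1,s)=k_sh.\]
Lift it to $\DD$, and extend it continuously to $\RR^2$ by $\Phi(t+n,s+n')=\Phi(t,s)h^nk^{n'}$.

Let $E\colon\DD\to\CC$ be the inverse of the exponential map at the origin. It is a $1$-Lipschitz homeomorphism. For an oriented geodesic $\gamma$, set $V_\gamma(t)=t\gamma^+$ for $t\geq0$ and $V_\gamma(t)=|t|\gamma^-$ for $t\leq0$. Then $E(\gamma(t))=V_\gamma(t)+O(1)$. By Proposition \ref{tracking} (1), every $\mu_i$-typical point $z$ satisfies
\begin{equation}\label{asym}
E(\Phi(w)z)=V_{\gamma_z}(\ell_i(w))+o(|w|)\qquad(w\in\RR^2).
\end{equation}

\subsection{Crossing geodesics}

\begin{prop}\label{crossing}
No tracking geodesic of $\mu_1$ crosses a tracking geodesic of $\mu_2$.
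\end{prop}

\begin{proof}
Suppose that $\gamma_x$ and $\gamma_y$ cross, where $x$ is $\mu_1$-typical and $y$ is $\mu_2$-typical. Their endpoints alternate on the circle. So there is a positively homogeneous Lipschitz homeomorphism $\Psi$ of $\CC$ with $\Psi(\gamma_x^\pm)=\pm1$ and $\Psi(\gamma_y^\pm)=\pm\sqrt{-1}$. By \eqref{asym},
\[\Psi E(\Phi(w)x)-\Psi E(\Phi(w)y)=\ell_1(w)-\sqrt{-1}\,\ell_2(w)+o(|w|).\]
This map has non-zero degree on large circles, so it vanishes somewhere. Hence $x=y$. This is impossible, since $h^nx$ and $h^ny$ have different limits.
\end{proof}

\subsection{Geodesics in a common lamination}

\begin{prop}\label{lamination}
The following three conditions cannot hold simultaneously: $M_{\mu_1}\subset M_{\mu_2}$; the tracking geodesics of $\mu_2$ are simple; those of $\mu_1$ are not closed.
\end{prop}

To prove this, we count how trajectories wind around fixed points.
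A \emph{line} is a path $L\colon\RR\to\DD\setminus X$ converging at $\pm\infty$ to distinct points $L^\pm\in\partial\DD$.
Close it up by two radial segments and the counterclockwise arc from $2L^+$ to $2L^-$ on the circle of radius $2$.
For $q\in\overline\DD$ outside the closure of $L$, let $n(L,q)$ be the winding number of this loop around $q$.
Reversing $L$ changes $n$ to $1-n$.
On $\partial\DD$, the number $n(L,\cdot)$ is $1$ on the \emph{left arc}, which runs counterclockwise from $L^+$ to $L^-$, and $0$ on the complementary \emph{right arc}.

For a $\mu_i$-typical point $z$, the trajectory $T_z(t)=\Phi(t,0)z$ is a line. It runs from $\gamma_z^-$ to $\gamma_z^+$ if $i=1$, and in the opposite direction if $i=2$. For $q\in(X\cup\partial\DD)\setminus\{\gamma_z^\pm\}$, set
\[N(z,q)=\begin{cases}n(T_z,q)&(i=1),\\1-n(T_z,q)&(i=2).\end{cases}\]
So $N$ is always computed with the orientation of $\gamma_z$.
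We say that $\gamma$ is \emph{to the left of} $\beta$ if $\beta^+,\gamma^+,\gamma^-,\beta^-$ are distinct and appear in this counterclockwise order.

\begin{lem}\label{order}
Let one of $x,y$ be $\mu_1$-typical and the other $\mu_2$-typical, and let $\gamma_x$ be to the left of $\gamma_y$. For every $q\in X\cup\partial\DD$ other than the four endpoints, we have $N(x,q)=0$ or $N(y,q)=1$.
\end{lem}

\begin{proof}
The right arc of $\gamma_x$ and the left arc of $\gamma_y$ cover the circle. This settles the case $q\in\partial\DD$, so let $q\in X$.
For $z\in\{x,y\}$, write $\ell_z$ for the corresponding functional, and set
\[\zeta(w)=E(\Phi(w)q),\qquad Z_z(w)=E(\Phi(w)z)-\zeta(w).\]
Since $h$ fixes $q$, we have $\zeta(t,s)=\zeta(0,s)+O(1)$ and $\zeta(0,s)=O(1+|s|)$.
The map $Z_z$ does not vanish, so it has a continuous argument $\theta_z\colon\RR^2\to\RR$.
For fixed $s$, as $\ell_z(t,s)\to\pm\infty$, the function $\theta_z(t,s)$ converges to an argument $\theta_z^\pm$ of $\gamma_z^\pm$, by \eqref{asym}. The convergence is locally uniform in $s$, so $\theta_z^\pm$ does not depend on $s$. Taking $s=0$, where $\Phi(t,0)q=q$, we get
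\begin{equation}\label{winding}
\theta_z^+-\theta_z^-+\delta_z=2\pi N(z,q),
\end{equation}
where $\delta_z\in(0,2\pi)$ is the length of the left arc of $\gamma_z$.

\emph{Case 1: $\zeta(0,s)$ is not $o(|s|)$.}
Choose $s_j$ of constant sign $\epsilon$ with $|s_j|\to\infty$ and $\zeta(0,s_j)/|s_j|\to p\neq0$. By \eqref{asym}, uniformly in $\tau\in\RR$,
\[Z_z(|s_j|\tau,s_j)/|s_j|=V_{\gamma_z}(\ell_z(\tau,\epsilon))-p+o(1)(1+|\tau|).\]
If $p$ is not on the broken line $V_{\gamma_z}(\RR)$, the main term has modulus at least a positive constant times $1+|\tau|$. For large $j$, both sides then have the same total change of argument. By \eqref{winding}, $N(z,q)$ is $1$ or $0$ according as $p/|p|$ lies in the left or the right arc of $\gamma_z$. As before, the lemma follows.

\emph{Case 2: $\zeta(0,s)=o(|s|)$.}
Then $Z_z(w)=V_{\gamma_z}(\ell_z(w))+o(|w|)$.
In particular, $\theta_z\to\theta_z^\pm$ uniformly as $|w|\to\infty$ in any cone $\{\pm\ell_z(w)\geq c|w|\}$ with $c>0$. Indeed, for small $c$, such a cone minus a large ball is connected and contains a half of the $t$-axis outside that ball.

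Since $Z_x\neq Z_y$ everywhere, for every $j\in\ZZ$ the map
\[\bigl(|Z_x|-|Z_y|,\ \theta_x-\theta_y-2\pi j\bigr)\colon\RR^2\to\RR^2\]
omits the origin. So it has degree zero on the boundary of the square $|\ell_x|,|\ell_y|\leq R$.
On this boundary, the first coordinate is $|\ell_x|-|\ell_y|+o(R)$. For large $R$, it vanishes only near the corners, and it changes sign from each side to the next.
Near the corner $(\epsilon R,\epsilon'R)$, the second coordinate has the sign $\sigma_{\epsilon\epsilon'}$ of the non-zero number $\theta_x^\epsilon-\theta_y^{\epsilon'}-2\pi j$.
The degree is therefore $\pm\frac12(\sigma_{++}-\sigma_{-+}+\sigma_{--}-\sigma_{+-})$.
Let $J$ be the interval between $\theta_x^-$ and $\theta_x^+$, and set $B^\pm=\{j\mid\theta_y^\pm+2\pi j\in J\}$. The vanishing of all these degrees says that $B^+=B^-$.

The closed right arc of $\gamma_y$ contains neither endpoint of $\gamma_x$. Together with \eqref{winding}, this shows that $\theta_y^-+2\pi j\in J$ if and only if $\theta_y^++2\pi(j+1-N(y,q))\in J$. Thus $B^-=B^++N(y,q)-1$.
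As $B^+$ is finite, either $N(y,q)=1$ or $B^+$ is empty.
In the latter case, $J$ covers an arc between $\gamma_x^+$ and $\gamma_x^-$ which avoids $\gamma_y^+$. This is the left arc of $\gamma_x$. Hence $\theta_x^-=\theta_x^++\delta_x$, and $N(x,q)=0$.
\end{proof}

The next lemma replaces a trajectory by a transverse line. The closing of recurrent trajectories in its proof is standard in the theory of transverse foliations \cite{LT}.

\begin{lem}\label{transverse}
Let $z$ be $\mu_i$-typical with $\gamma_z$ not closed, and let $Y$ be a finite subset of $(X\cup\partial\DD)\setminus\{\gamma_z^\pm\}$. There is a positively transverse line $L$, with endpoints outside $Y$, such that $n(L,q)=n(T_z,q)$ for all $q\in Y$.
Moreover, every $z_0\in\DD\setminus X$ has a neighborhood $U(z_0)$ such that $L$ can be chosen through $z_0$ whenever $z\in U(z_0)$.
\end{lem}

\begin{proof}
Call a path \emph{positive} if it is homotopic in $\DD\setminus X$, relative to its endpoints, to a positively transverse path. Concatenations of positive paths are positive, and the ends of a transverse path can be moved slightly within flow boxes. Hence every $z_0\notin X$ has a small disc neighborhood $U(z_0)$, disjoint from $X$, such that for all $z'\in U(z_0)$ the following paths are positive:
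\begin{itemize}
\item the trajectory from $h^{-1}z'$ to $z'$, followed by a path in $U(z_0)$ to $z_0$;
\item a path in $U(z_0)$ from $z_0$ to $z'$, followed by the trajectory from $z'$ to $hz'$.
\end{itemize}

Let $\xi^\pm$ be the limits of $h^nz$ as $n\to\pm\infty$. Apply Proposition \ref{tracking} (3) to $h$ and to $h^{-1}$, obtaining $(n_j,\pi_j)$ and $(n_j',\pi_j')$.
For large $j$, the trajectory from $z$ to $h^{n_j}z$, followed by a path in $\pi_jU(z)$ to $\pi_jz$, is a positive path $P_j$. In the same way, the trajectory from $h^{-n_j'}z$ to $z$ gives a positive path $P_j'$ from $\pi_j'z$ to $z$.

Fix a large $j_0$, so that $\pi_{j_0}\neq1$, and a transverse path homotopic to $P_{j_0}$. Its images under the powers of $\pi_{j_0}$ form a positively transverse line $L_0$ through $z$. By Lemma \ref{endpoints} (1), the endpoints of $L_0$ differ from $\xi^\pm$.
Since $\pi_jz\to\xi^+$ and $\pi_j^{-1}z\to\xi^-$, the maps $\pi_j$ converge to $\xi^+$ uniformly on compact subsets of $\overline\DD\setminus\{\xi^-\}$. So $\pi_jL_0$ shrinks to $\xi^+$. Likewise, $\pi_j'L_0$ shrinks to $\xi^-$.

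Let $L$ consist of the half of $\pi_j'L_0$ ending at $\pi_j'z$, transverse paths homotopic to $P_j'$ and $P_j$, and the half of $\pi_jL_0$ starting at $\pi_jz$.
Up to a compactly supported homotopy in $\DD\setminus X$, the lines $L$ and $T_z$ differ only in their tails. For large $j$, these tails lie in arbitrarily small neighborhoods of $\xi^\pm$. So the winding numbers around $Y$ agree.
If $z\in U(z_0)$, we first extend $P_j'$ and $P_j$ inside $U(z_0)$ so that they meet at $z_0$. They remain positive.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lamination}]
Assume the three conditions. Then no two tracking geodesics of $\mu_1$ or $\mu_2$ cross. None of them is closed, since otherwise $M_{\mu_1}=M_{\mu_2}$ would be a closed orbit.
Typical points are not fixed by $h$, so there is $z_0\notin X$ in the support of the lift of $\mu_1$. Consider the leaf through $z_0$.

If its forward half accumulates at a point of $X\cup\partial\DD$, let $q^+$ be such a point. Otherwise, by the Poincar\'e--Bendixson theorem, it accumulates on a closed leaf. This closed leaf encloses a point of $X$, which we call $q^+$. Define $q^-$ in the same way from the backward half.

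Let $L$ be a positively transverse line with endpoints different from $q^\pm$. It cannot meet a disc bounded by a closed leaf, because it would have to cross that leaf in both directions. So in either case there are points arbitrarily far along the two halves of our leaf at which $n(L,\cdot)$ equals $n(L,q^\pm)$. Along the leaf, $n(L,\cdot)$ increases at every crossing with $L$. Hence $n(L,q^+)\geq n(L,q^-)$, with strict inequality if $L$ passes through $z_0$.
By Lemma \ref{transverse} and the definition of $N$, typical points whose endpoints avoid $q^\pm$ satisfy
\begin{align}
N(x,q^+)&>N(x,q^-)&&\text{for $\mu_1$-typical }x\in U(z_0),\label{forward}\\
N(y,q^+)&\leq N(y,q^-)&&\text{for $\mu_2$-typical }y.\label{backward}
\end{align}

By Lemma \ref{endpoints} (2), the points $x$ to which \eqref{forward} applies form a set of positive measure. Divide them into countably many classes, so that in each class the integers $N(x,q^\pm)$ are constant and the endpoints $\gamma_x^-,\gamma_x^+$ lie in two fixed disjoint arcs. Some class is not null. By Lemma \ref{endpoints} (2) again, it contains three points whose geodesics have six distinct endpoints. These geodesics do not cross. So we can name the points $x_1,x_0,x_2$, with $\gamma_{x_1}$ to the left of $\gamma_{x_0}$ and $\gamma_{x_0}$ to the left of $\gamma_{x_2}$.

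Since $M_{\mu_1}\subset M_{\mu_2}$, the oriented geodesic $\gamma_{x_0}$ is a limit of tracking geodesics of $\mu_2$. Hence there is a $\mu_2$-typical point $y$, with endpoints different from $q^\pm$, such that $\gamma_{x_1}$ is to the left of $\gamma_y$ and $\gamma_y$ is to the left of $\gamma_{x_2}$.

Let $q\in\{q^+,q^-\}$ and $N_0=N(x_1,q)=N(x_2,q)$. Lemma \ref{order} gives
\[\bigl(N_0=0\text{ or }N(y,q)=1\bigr)\quad\text{and}\quad\bigl(N(y,q)=0\text{ or }N_0=1\bigr).\]
If $N_0=0$, then $N(y,q)=0$. If $N_0\neq0$, then $N(y,q)=1$, and so $N_0=1$. Thus $N(y,q^\pm)=N(x_1,q^\pm)$, and \eqref{forward} contradicts \eqref{backward}.
\end{proof}

\section{Abelian groups of homeomorphisms}\label{homeo section}

We now consider the tracking geodesics of all measures in $\mathcal{E}$ together. A geodesic of $\DD$, or its projection, is \emph{free} if it crosses none of them. Limits of free geodesics are free.
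Let $C$ be a maximal family of disjoint simple closed free geodesics of $\Sigma$, possibly empty. Every tracking geodesic projects either onto a curve of $C$ or into a component of $\Sigma\setminus C$. Let $S$ be such a component.

\begin{lem}\label{free}
Let $e\subset S$ be a simple free geodesic. Then every tracking geodesic which projects into $S$ projects to a leaf of the lamination $\overline{e}$.
\end{lem}

\begin{proof}
Let $\lambda$ be the preimage in $\DD$ of the lamination $C\cup\overline{e}$. Its leaves are free. Suppose that a tracking geodesic $\gamma$ projects into $S$ and is not a leaf of $\lambda$. Then it lies in a component $U$ of $\DD\setminus\lambda$.
The set $U$ is convex. Its stabilizer $\Pi_U$ is finitely generated, because complementary regions of a lamination have finite topological type \cite{CEG}. Let $K\subset\overline U$ be the convex hull of the limit set of $\Pi_U$.

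Every tracking geodesic $\gamma_z$ meeting $U$ lies in $K$. Indeed, it lies in $U$. With $\pi_j$ as in Proposition \ref{tracking} (3), the geodesic $\pi_j^{-1}\gamma_z$ meets $U$ for large $j$, so $\pi_j\in\Pi_U$. Thus both endpoints of $\gamma_z$ are limit points of $\Pi_U$.

Let $\beta$ be a boundary geodesic of $K$ (we take $\beta=K$ if $K$ is a geodesic). It is closed, because $\Pi_U$ is convex cocompact. It is either a leaf of $\lambda$ or contained in $U$, and it is free in both cases by the previous paragraph. It is also simple: a translate $\pi\beta$ bounds $K$ if $\pi\in\Pi_U$, and lies in the closure of another component of $\DD\setminus\lambda$ otherwise.
As $\beta$ crosses no lift of $C$, the maximality of $C$ shows that it is a lift of a curve of $C$.

So $K$ is bounded by lifts of $C$ and contains $\gamma$. Hence its interior, which lies in $U$, contains a whole component of the preimage of $S$. This is absurd, since that component contains a lift of $e$.
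\end{proof}

\begin{lem}\label{proportional}
If $\mu_1,\mu_2\in\mathcal{E}$ have tracking geodesics projecting into $S$, then $\ell_{\mu_1}$ and $\ell_{\mu_2}$ are proportional.
\end{lem}

\begin{proof}
Suppose not. Choose tracking geodesics $\gamma_1,\gamma_2$ of these measures in the same component $\tilde S$ of the preimage of $S$. We first find a simple free geodesic $e$ in $\tilde S$. If $\gamma_1$ is free, we take $e=\gamma_1$.

Otherwise, let $\mathcal{K}$ be the set of tracking geodesics joined to $\gamma_1$ by a finite chain of tracking geodesics, each crossing the next. They all lie in $\tilde S$. By Proposition \ref{crossing}, every measure with a tracking geodesic in $\mathcal{K}$ has its functional proportional to $\ell_{\mu_1}$. Hence $\gamma_2\notin\mathcal{K}$, and $\gamma_2$ crosses no member of $\mathcal{K}$. Following chains, we also see that
\begin{itemize}
\item[($\ast$)] if a geodesic is not in $\mathcal{K}$ and crosses no member of $\mathcal{K}$, then all members lie in one closed half-plane bounded by it.
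\end{itemize}
So the closed convex hull of $\mathcal{K}$ has a boundary geodesic $e$ with $\gamma_1$ and $\gamma_2$ in opposite closed half-planes. It lies in the closure of $\tilde S$. It is not a boundary component of $\tilde S$, since such a component has $\gamma_1$ and $\gamma_2$ strictly on the same side. Thus $e\subset\tilde S$.

No member of $\mathcal{K}$ crosses $e$. A geodesic crossing $e$ has endpoints of members strictly on both sides, so by ($\ast$) it crosses a member. If it were a tracking geodesic, it would then be a member. Therefore $e$ is free. The translates of $e$ are free too, so they cannot cross $e$. Thus $e$ is simple.

By Lemma \ref{free}, $\gamma_1$ and $\gamma_2$ are simple and free. By the maximality of $C$, they are not closed. Applying Lemma \ref{free} to $\gamma_2$, we see that the projection of $\gamma_1$ is a leaf of the closure of the projection of $\gamma_2$. After reversing the tracking geodesics of $\mu_2$ if necessary, we get $M_{\mu_1}\subset M_{\mu_2}$. This contradicts Proposition \ref{lamination}.
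\end{proof}

\begin{proof}[Proof of Theorem \ref{C0}]
Diagonalizability depends only on the linear span. So we may replace $\Gamma$ by the image of a homomorphism $\ZZ^d\to\Gamma$, and use the notation above.

Let $W_C\subset H_1(\Sigma;\ZZ)$ be the smallest direct summand containing the classes of the curves of $C$. It is isotropic. For each component $S$ of $\Sigma\setminus C$, let $W_S$ be generated by a geometric symplectic basis for the handles of $S$. The lattices $W_S$ are unimodular, and orthogonal to each other and to $W_C$. The image of $H_1(S;\RR)$ lies in $(W_S\oplus W_C)\otimes\RR$.
The orthogonal complement of $\bigoplus_SW_S$ is unimodular and contains $W_C$. It therefore has a symplectic basis $(a_i,b_i)$ with $W_C$ contained in the span of the $a_i$. Adding the bases of the $W_S$ gives a symplectic basis of $H_1(\Sigma;\ZZ)$.

Let $\mu\in\mathcal{E}$. If a tracking geodesic of $\mu$ projects onto a curve of $C$, then $r_\mu\in W_C\otimes\RR$ by Proposition \ref{tracking} (4). If it projects into $S$, then $P_\eta$ is bounded along it whenever $\eta$ is exact on $S$. So $r_\mu$ lies in the image of $H_1(S;\RR)$. In this case, Lemma \ref{proportional} shows that $\ell_\mu$ is a multiple of a functional $\ell_S$ depending only on $S$. (Set $\ell_S=0$ if there is no such $\mu$.)

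Consequently, for every ergodic measure $\mu$, the homomorphism $\rho_\mu$ has the form
\[w\mapsto\sum_S\ell_S(w)\,r_S+\kappa(w),\qquad r_S\in W_S\otimes\RR,\quad\kappa\in\mathrm{Hom}(\ZZ^d,W_C\otimes\RR).\]
Homomorphisms of this form make up a finite-dimensional linear space. By the ergodic decomposition, $\rho_m$ belongs to it as well. Its image thus lies in $\sum_S\RR r_S+W_C\otimes\RR$ for suitable $r_S$. This subspace projects into a line in each coordinate plane of our basis.
\end{proof}

\section{Applications to symplectic geometry}\label{symplectic section}

If $f$ is the end of a symplectic isotopy generated by $X_t$, then $\flux_\omega(f)=\int_0^1[\iota_{X_t}\omega]\,dt$. For every closed $1$-form $\eta$, we have $\eta(X_t)\,\omega=\eta\wedge\iota_{X_t}\omega$. Integrating over $\Sigma$ and $t$ shows that, for the normalized area $m$, the map $\rho_m$ is a non-zero constant multiple of $\flux_\omega$.

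\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{mass}]
Clearly (1) implies (2), and (2) implies (3) by Theorem \ref{C0}.

Assume (3). Choose non-zero $r_i\in\RR a_i\oplus\RR b_i$ with $A\subset\sum_i\RR r_i$. The mapping class group surjects onto $\mathrm{Sp}(2g,\ZZ)$ \cite{FM}. So there are disjoint one-holed tori $\Sigma_1,\dots,\Sigma_g\subset\Sigma$ such that $\Sigma_i$ carries the curves dual to $a_i$ and $b_i$. Represent $r_i$ by a closed form $\eta_i$ supported in the interior of $\Sigma_i$, and define $X_i$ by $\iota_{X_i}\omega=\eta_i$. These vector fields preserve $\omega$. They commute because their supports are disjoint. This gives (4).

Assume (4), and keep only a subfamily whose classes form a basis of the span. Sending $\sum_it_i[\iota_{X_i}\omega]$ to the time-one map of $\sum_it_iX_i$ defines a section. This gives (1).

A section of the flux is also a section of the mass flow. Conversely, the image of a section of the mass flow is an abelian group, to which Theorem \ref{C0} applies. This proves Corollary \ref{mass}.
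\end{proof}

\begin{proof}[Proof of Corollary \ref{null}]
There are countably many integral symplectic bases. For each of them, the subspaces $\sum_i\RR r_i$ are parametrized by $(\RR P^1)^g$. Their $n$-dimensional subspaces form a smooth image of a compact manifold of dimension $g+n(g-n)$. The isotropic Grassmannian has dimension $n(2g-n)-n(n-1)/2$, which is larger by $(n-1)(2g-n)/2$.
\end{proof}

\begin{proof}[Proof of Example \ref{explicit}]
For any alternating form $B$, the number $B(u,v)$ equals
\begin{multline*}
B(a_1,a_2)-3B(b_1,b_2)+\sqrt3\,\bigl(B(a_1,b_1)-B(a_2,b_2)\bigr)\\
+\sqrt5\,B(a_1,b_2)-\sqrt2\,B(a_2,b_1)+\sqrt{10}\,B(b_1,b_2).
\end{multline*}
In particular $u\cdot v=0$. If $B$ is integral and $B(u,v)=0$, then $B$ is a multiple of the intersection form on $W=\langle a_1,b_1,a_2,b_2\rangle$.

Suppose that $\{u,v\}$ is diagonalizable in some basis. Let $B_i$ be the pull-back of the intersection form under the projection to its $i$th coordinate plane. Then $B_i$ is integral and $B_i(u,v)=0$. Since $B_i$ has rank $2$ and $W$ has rank $4$, we get $B_i|_W=0$. But $\sum_iB_i$ is the intersection form, a contradiction. Now apply Theorem \ref{main}.
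\end{proof}

\section{The space of non-extendable quasimorphisms}\label{qm section}

We use standard facts on quasimorphisms from \cite{Ca}. The following construction is due to \cite{KKMMM}. We include a short proof.

\begin{prop}[\cite{KKMMM}]\label{form}
Let $\hG$ be a group, $G=[\hG,\hG]$, and $p\colon\hG\to H=\hG/G$ the projection. For every $\phi\in Q(G)^{\hG}$, there is a unique alternating biadditive map $\mathfrak{b}_\phi\colon H\times H\to\RR$ with
\[\bigl|\phi([f,f'])-\mathfrak{b}_\phi(p(f),p(f'))\bigr|\leq D(\phi)\qquad(f,f'\in\hG).\]
It depends linearly on $\phi$, and it vanishes if and only if $\phi\in i^\ast Q(\hG)$.
\end{prop}

\begin{proof}
Write $D=D(\phi)$. Since $[f_1f_2,f']=f_1[f_2,f']f_1^{-1}[f_1,f']$, the function $\phi([\,\cdot\,,f'])$ is a quasimorphism on $\hG$ of defect at most $D$. Its homogenization $\mathfrak{b}(\cdot,f')$ differs from it by at most $D$. By invariance, $|\phi([x,f'])|\leq D$ for $x\in G$. So $\mathfrak{b}(\cdot,f')$ vanishes on $[\hG,\hG]$ and is a homomorphism.
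We also have $|\mathfrak{b}(f,f')+\mathfrak{b}(f',f)|\leq2D$. Since bounded homomorphisms vanish, $\mathfrak{b}$ is additive in the second variable and alternating. Uniqueness and linearity follow for the same reason.

If $\phi$ extends, it is bounded on commutators of $\hG$, so $\mathfrak{b}_\phi=0$.
Conversely, let $\mathfrak{b}_\phi=0$. Choose a set-theoretic section $\sigma$ of $p$ with $\sigma(0)=1$, and set
\[\psi(\sigma(a)x)=\phi(x)\quad(x\in G),\qquad c(a,a')=\phi\bigl(\sigma(a+a')^{-1}\sigma(a)\sigma(a')\bigr).\]
Then $\psi(ff')-\psi(f)-\psi(f')$ differs from $c(p(f),p(f'))$ by at most $2D$. Hence the coboundary of $c$ is bounded. As $H$ is amenable, $H_b^3(H;\RR)=0$, so $c$ is at bounded distance from a cocycle $c_0$.
The difference $c(a,a')-c(a',a)$ is within $D$ of $\phi([\sigma(a)^{-1},\sigma(a')^{-1}])$, which is bounded. So the biadditive map $c_0(a,a')-c_0(a',a)$ vanishes.
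Since $\mathrm{Ext}(H,\RR)=0$, the symmetric cocycle $c_0$ has the form $\kappa(a+a')-\kappa(a)-\kappa(a')$. Then $\psi-\kappa\circ p$ is a quasimorphism whose homogenization extends $\phi$.
\end{proof}

Let $(\hG,G)$ be as in Theorem \ref{findim}, and set $V=H^1(M;\RR)$. By Banyaga's theorems \cite{Ban}, $G$ is perfect and the flux identifies $\hG/G$ with a quotient of $V$. In particular $G=[\hG,\hG]$, and we can regard $\mathfrak{b}_\phi$ as a map on $V\times V$. A priori it is only biadditive. The next lemma is an instance of the classical automatic continuity argument of Steinhaus.

\begin{lem}\label{bilinear}
For every $\phi\in Q(G)^{\hG}$, the map $\mathfrak{b}_\phi$ is $\RR$-bilinear.
\end{lem}

\begin{proof}
Represent the classes in $V$ by closed forms depending linearly on the class. The flows of the dual vector fields give a continuous map $\sigma\colon V\to\hG$ such that $\sigma(a)$ has flux $a$. The Polish space $\mathcal{H}=C^\infty([0,1]\times M)$ of Hamiltonians maps continuously onto $G\subset\hG$.

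Let $Y_n$ be the set of $(a,a')\in V^2$ such that $[\sigma(a),\sigma(a')]$ is a product of $n$ commutators of elements of $G$. It is the projection of a closed subset of $V^2\times\mathcal{H}^{2n}$. So it is analytic, and hence Lebesgue measurable \cite{Ke}. As $G$ is perfect, the sets $Y_n$ cover $V^2$, and one of them has positive measure. On this set, $|\mathfrak{b}_\phi|\leq(2n+1)D(\phi)$.

By Fubini's theorem, there is a set of positive measure of $a\in V$ for which $\mathfrak{b}_\phi(a,\cdot)$ is bounded on a set of positive measure. The difference set of a set of positive measure is a neighborhood of $0$. So for such $a$, the additive map $\mathfrak{b}_\phi(a,\cdot)$ is bounded near $0$, and therefore linear. The elements $a$ for which it is linear form a subgroup of $V$ containing a set of positive measure. This subgroup is $V$. Since $\mathfrak{b}_\phi$ is alternating, the lemma follows.
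\end{proof}

\begin{proof}[Proof of Theorem \ref{findim}]
By Proposition \ref{form} and Lemma \ref{bilinear}, the map $\phi\mapsto\mathfrak{b}_\phi$ embeds $Q(G)^{\hG}/i^\ast Q(\hG)$ into the space of alternating $\RR$-bilinear forms on $V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Py}]
Let $\phi\in Q(G)^{\hG}$, and let $u,v$ lie in different coordinate planes of an integral symplectic basis. By Theorem \ref{main}, they are the fluxes of commuting elements $f,f'$. Then $n\mathfrak{b}_\phi(u,v)$ is within $D(\phi)$ of $\phi([f^n,f'])=0$ for all $n$. So $\mathfrak{b}_\phi(u,v)=0$.

Fix a symplectic basis $(a_i,b_i)$ and an index $j\neq1$. Replacing the first and the $j$th pairs by $(a_1+a_j,b_1)$ and $(a_j,b_j-b_1)$ gives another symplectic basis. Hence
\[0=\mathfrak{b}_\phi(a_1+a_j,\,b_j-b_1)=\mathfrak{b}_\phi(a_j,b_j)-\mathfrak{b}_\phi(a_1,b_1).\]
By Lemma \ref{bilinear}, $\mathfrak{b}_\phi$ is a real multiple of the intersection form. By Proposition \ref{form}, $Q(G)^{\hG}/i^\ast Q(\hG)$ has dimension at most one. The class of $\mu_P$ in it is non-zero \cite{KK}.
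\end{proof}

\begin{remark}
Let $A$ be isotropic but not diagonalizable, as in Example \ref{explicit}. Apply Proposition \ref{form} to $\flux_\omega^{-1}(A)$. The proof above shows that every $\Symp_0(\Sigma,\omega)$-invariant homogeneous quasimorphism on $\Ham(\Sigma,\omega)$ extends to this group, although there is no section over any finite index subgroup of $A$. So the extension problem for these quasimorphisms detects exactly the obstruction of \cite{KKMM}, and cannot yield Theorem \ref{main}.
\end{remark}

\begin{proof}[Proof of Corollary \ref{scl}]
Since $G$ is perfect, the Bavard duality of \cite{KK} states that $\scl_{\hG,G}(x)$ is the supremum of $|\phi(x)|/(2D(\phi))$ over non-zero $\phi\in Q(G)^{\hG}$. Together with $\scl_{\hG}\leq\scl_{\hG,G}$, this gives the second inequality.

The spaces $Q(\hG)/\mathrm{Hom}(\hG,\RR)$ and $Q(G)$ are Banach spaces for the defect norm \cite{Ca}. Evaluation at an element of the perfect group $G$ is continuous, so $Q(G)^{\hG}$ is closed in $Q(G)$. By Theorem \ref{Py} and the open mapping theorem, there is $C'$ such that every $\phi\in Q(G)^{\hG}$ can be written as $c\mu_P+\psi|_G$ with $\psi\in Q(\hG)$ and $|c|+D(\psi)\leq C'D(\phi)$. Since $|\psi(x)|\leq2D(\psi)\scl_{\hG}(x)$, we obtain
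\[|\phi(x)|\leq2C'D(\phi)\bigl(|\mu_P(x)|+\scl_{\hG}(x)\bigr).\]
The first inequality follows from the duality.
\end{proof}

\end{document}
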